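\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\iso}[1]{\overline{#1}}
\newcommand{\br}{\mathbf r}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Non-Gaussianity and heterogeneity of relaxations in liquids and glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact relations between the non-Gaussianity parameter $\alpha_2$
and the heterogeneity $H$, the relative variance of the atoms' propensity to
move. They hold for every stationary Markov dynamics with detailed balance.
The quotient $(1+H)/(1+\alpha_2)$ lies between $\frac53(\sqrt{\rho/2}-1)^2$
and $\frac53$, where $\rho$ is the factor by which the mean quartic
displacement grows when the time is doubled. Every value in this range occurs.
A diverging $\alpha_2$ therefore forces a proportional divergence of $H$,
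unless $\rho$ approaches 2. In a second step we settle this remaining case:
under a bound on the sixth moment, the self-scattering function at two times
decides whether $H$ is negligible against $\alpha_2$. Where the mean square
displacement is a straight line, the fourth moment also gives the size and the
lifetime of the heterogeneity. In the corresponding limit of deep
super-cooling, $\alpha_2$ has at most one maximum, whose position separates
homogeneous from heterogeneous relaxation.
\end{abstract}

\maketitle

\section{Introduction}

When a liquid is cooled towards its glass transition, some atoms are seen to
move much farther than others. They may have been more likely to move, or they
may have moved by chance. These two possibilities are known as heterogeneous
and homogeneous relaxation.

The usual indicator is the non-Gaussianity parameter (NGP) \cite{Rahman,Kob},
\begin{equation}
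\alpha_2(t)=\frac{3\mu_4(t)}{5\mu_2(t)^2}-1 ,
\end{equation}
where $\mu_n(t)=\av{r^n(t)}$ are the moments of the van Hove self-correlation
function (VHF). Caprion and Schober \cite{CS} followed it in a simulation of
selenium. They found a small vibrational value, then a maximum which grows on
cooling, and finally a decay. They concluded that the relaxations become
increasingly heterogeneous at intermediate times and are homogeneous at long
times, and suggested that this holds for other materials too. With Matsui they
found a common law $\alpha_2\propto\sqrt t$ for the rise, and noted a decay
slower than $1/t$ \cite{CMS}.

The step from non-Gaussianity to heterogeneity needs a justification, since
rare jumps of equivalent atoms also give a large NGP \cite{jumps}. Whether
two-time correlation functions can decide the matter has been disputed
\cite{dispute}. One way around the difficulty is to use three- and four-time
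functions \cite{multi}. Another is to start many runs from one configuration
and measure the propensity of each atom to move \cite{WHF}. In this way
Berthier and Jack \cite{BJ} found that the propensities are much more narrowly
distributed than the displacements.

Relations between two-time functions and mobility fluctuations are known
within models. These include diffusion with a fluctuating diffusivity
\cite{DD}, a mobility-memory approximation for rugged landscapes
\cite{Bagchi}, and the transport equation of Song {\it et al.} \cite{Song}.
The last is the closest to our aim. It yields the correlation function of a
diffusion kernel from $\mu_2$ and $\alpha_2$, given the form of that equation.
For independent particles with fixed diffusion constants, Berthier and Jack
also expressed a propensity variance by the scattering function at $t$ and
$2t$.

We assume no equation of motion for the single atom. We start from the
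many-body dynamics, use only detailed balance, and determine what the VHF
implies for the propensity. To our knowledge the resulting bounds are new.

Section II defines the dynamics and the heterogeneity. Section III gives the
optimal bounds in terms of the NGP, and section IV a necessary and sufficient
criterion in terms of the scattering function. Section V treats the size and
lifetime of the heterogeneity, and section VI the maximum of the NGP. We
conclude in section VII.

\section{Dynamics and propensity}

Let $\eta$ denote the configuration of the system together with the label of a
tagged atom, and let $\br(t)$ be the displacement of that atom, with
$\br(0)=0$. Time may be continuous or discrete. We make three assumptions.
\begin{enumerate}
\item[(a)] The dynamics is stationary.
\item[(b)] It is Markovian. Given the present $\eta$, the future
configurations and displacements are independent of the past ones, and their
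law depends only on $\eta$.
\item[(c)] It obeys detailed balance. The reversed trajectory
$(\eta(t-u),\br(t-u)-\br(t))$, $0\le u\le t$, has the same law as
$(\eta(u),\br(u))$.
\end{enumerate}
This covers Brownian dynamics, Metropolis dynamics and equilibrium hopping in
an energy landscape. It also covers molecular dynamics in which all velocities
are redrawn from the Maxwell distribution at regular intervals, observed at
those instants. The interaction, the temperature and the number of atoms are
arbitrary, and ergodicity is not required. We take $\mu_2(t)>0$, and all
moments that appear in a statement are taken to be finite.

A bar denotes the average over runs from a fixed $\eta$, and $\av{\dots}$ the
full equilibrium average. The propensity \cite{WHF} is
$P(\eta)=\iso{r^2(t)}$, and its mean is the mean square displacement (MSD)
$\mu_2(t)$. We define
\begin{equation}
H(t)=\frac{\av{P^2}}{\mu_2^2}-1,\qquad
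h(t)=\frac{\av{P^2}}{\mu_4}=\frac35\,\frac{1+H}{1+\alpha_2}.
\label{defH}
\end{equation}
The heterogeneity $H$ vanishes exactly when all atoms in all configurations
have the same propensity. For large $\alpha_2$, $h$ is the fraction of the
fluctuations of $r^2$ that is fixed by the initial structure, i.e.\ the
predictability ratio of Ref.~\cite{BJ} for this observable.

We also use the component $x=\mathbf e\cdot\br$ along a uniformly distributed
unit vector $\mathbf e$, which is constant in time and is included in $\eta$.
Its even moments are $\nu_n=\mu_n/(n+1)$. We write
\begin{equation}
b_t=\iso{x(t)},\qquad p_t=\iso{x^2(t)},\qquad
m_t=\iso{x^3(t)},\qquad w_t=\iso{x^4(t)},
\end{equation}
and put $H_x=\av{p_t^2}/\nu_2^2-1$ and $h_x=\av{p_t^2}/\nu_4$. Let
$A_{ij}=\iso{r_ir_j}$. The average of $p_t^2$ over $\mathbf e$ is
$(P^2+2\tr A^2)/15$, and $P^2/3\le\tr A^2\le P^2$. Hence
\begin{equation}
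h_x\le h\le\tfrac95h_x,\qquad \tfrac59(1+H_x)\le1+H\le1+H_x .
\label{aniso}
\end{equation}

Detailed balance enters through one identity. Cut a trajectory of length
$s+t$ at time $s$. By (b), the two parts are independent given $\eta(s)$. By
(c), the first part read backwards is an ordinary run from $\eta(s)$.
Therefore
\begin{equation}
\br(t+s)\ \text{ has the same law as }\ \br(t)-\br'(s),
\label{mid}
\end{equation}
where $\br$ and $\br'$ are independent runs from one equilibrium
configuration. This is a standard property of reversible processes, familiar
from the overlap of cloned spin glasses \cite{BBM}. In particular,
\begin{align}
\nu_2(t+s)&=\nu_2(t)+\nu_2(s)-2\av{b_tb_s},\label{nu2}\\
\nu_4(t+s)&=\nu_4(t)+\nu_4(s)+6\av{p_tp_s}-4\av{b_tm_s}-4\av{m_tb_s}.
\label{nu4}
\end{align}
The propensity appears in Eq.~(\ref{nu4}) together with the terms $\av{bm}$.
These describe correlated back-and-forth motion, have no definite sign, and
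are not small in a cage. Our task is to control them.

Two examples will be useful. The first is a {\it jump model} of the kind used
in Refs.~\cite{jumps}. An atom vibrates in an overdamped harmonic well with
MSD plateau $\ell^2$, and the well makes independent isotropic jumps of length
$a$ at a constant rate. Let $n$ be the mean number of jumps up to time $t$.
Once the vibrations have relaxed,
\begin{equation}
\mu_2=\ell^2+na^2,\qquad \alpha_2=\frac{3na^4}{5\mu_2^2},\qquad
H=\frac{\ell^4}{6\mu_2^2}.
\end{equation}
The maximum of $\alpha_2$ is $3a^2/(20\ell^2)$. It diverges on cooling,
$\ell\to0$, whereas $H=1/24$ there. The height of the maximum alone thus gives
no evidence of heterogeneity.

The second example is a {\it shuttle}. Its state contains a uniformly
distributed fixed axis $\mathbf n$, a fixed probability law $\Gamma$ on the
real line, and an equiprobable sign $\sigma$. In each time step the atom moves
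by $\sigma\xi\mathbf n$, with $\xi$ drawn afresh from $\Gamma$, and $\sigma$
is inverted. The reversed step starts from $-\sigma$ and moves the atom by
$-\sigma\xi\mathbf n$, so (a)--(c) hold for every $\Gamma$. Different atoms
may have different $\Gamma$. For shuttles, $t$ will be one step.

\section{Non-Gaussianity parameter}

We first ask what follows if the moments are known at both $t$ and $2t$. Put
\begin{equation}
\rho=\frac{\mu_4(2t)}{\mu_4(t)}
=\left[\frac{\mu_2(2t)}{\mu_2(t)}\right]^2\frac{1+\alpha_2(2t)}{1+\alpha_2(t)}.
\label{rho}
\end{equation}
{\it Every dynamics with the properties (a)--(c) satisfies
\begin{equation}
\frac53\left(\sqrt{\rho/2}-1\right)^2\le\frac{1+H(t)}{1+\alpha_2(t)}\le\frac53 .
\label{main}
\end{equation}
Conversely, all values $\alpha_2>-1$, $\rho\ge0$, $H\ge0$ allowed by
Eq.~(\ref{main}) are realized by such a dynamics.}

To prove the bounds, fix $\eta$ and put $M=\iso{r^4}$. Since $P^2\le M$, we
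have $h\le1$, which is the upper bound. For two independent runs,
\begin{equation}
Y\equiv\tfrac12\iso{|\br-\br'|^4}
=M+P^2+2\tr A^2-4\,\iso{\br}\cdot\iso{\br r^2}.
\label{Y}
\end{equation}
We estimate the last term by a matrix form of Buzano's inequality
\cite{Buzano}. Consider functions of $\br$ with the scalar product
$\iso{f_1f_2}$. The operator $\hat Af=\sum_ir_i\,\iso{r_if}$ is symmetric and
non-negative, and its non-zero eigenvalues are those of $A$. If $\lambda$ is
the largest eigenvalue, $\hat A-\lambda/2$ has norm at most $\lambda/2$. Its
matrix element between the functions $1$ and $r^2$ therefore obeys
\begin{equation}
\left|\iso{\br}\cdot\iso{\br r^2}-\tfrac12\lambda P\right|
\le\tfrac12\lambda\sqrt M .
\end{equation}
We insert this in Eq.~(\ref{Y}) and use $\lambda^2\le\tr A^2\le\lambda P$ and
$\lambda\le P\le\sqrt M$. This gives
\begin{align}
Y&\le M+P^2+2\lambda\sqrt M\le(\sqrt M+P)^2,\\
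Y&\ge(\sqrt M-P)^2+2(P-\lambda)(\sqrt M-\lambda)\ge(\sqrt M-P)^2 .
\end{align}
Thus $|Y-M-P^2|\le2P\sqrt M$ for every $\eta$. By Eq.~(\ref{mid}),
$\av Y=\mu_4(2t)/2$. Averaging, and applying the Schwarz inequality to the
right-hand side, we obtain
\begin{equation}
|\rho/2-1-h|\le2\sqrt h .
\label{range}
\end{equation}
For $h\le1$ this is equivalent to $|\sqrt{\rho/2}-1|\le\sqrt h$, which is the
lower bound.

For the converse, take $h$ from Eq.~(\ref{defH}) and write
$\sqrt h=\cos\theta_0$ with $0\le\theta_0<\pi/2$. For
$\theta_0/2\le\theta\le(\theta_0+\pi)/2$, choose a shuttle whose law $\Gamma$
sits on two points and has the moments
\begin{equation}
\iso\xi=\cos\theta,\qquad \iso{\xi^2}=1,\qquad
\iso{\xi^3}=\cos\theta+\sin\theta\tan\theta_0 .
\end{equation}
A two-point law exists for any mean, positive variance and third moment. For
$\theta=\theta_0=0$ we take $\xi=1$. On two points $\xi^2$ is an affine
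function of $\xi$, so its variance is
$\mathrm{Cov}(\xi,\xi^2)^2/\mathrm{Var}(\xi)=\tan^2\theta_0$. Hence
$\iso{\xi^4}=1/h$, as required. Equation (\ref{Y}) gives
\begin{equation}
\rho=2+2h-4\sqrt h\,\cos(2\theta-\theta_0),
\end{equation}
which covers the whole range (\ref{range}). So far all atoms have $P=1$. We
finally immobilize a fraction $H/(1+H)$ of them. This produces the prescribed
$H$ without changing $h$ or $\rho$, and $\alpha_2$ follows from
Eq.~(\ref{defH}). The proof is complete.

Equation (\ref{main}) gives the conclusion of Ref.~\cite{CS} a precise form.
If $\alpha_2$ diverges on cooling and $\rho$ stays away from 2, then $H$
diverges in proportion to $\alpha_2$, in any material. Under the $\sqrt t$ law
of Ref.~\cite{CMS}, Eq.~(\ref{rho}) gives $\rho<2$ as long as the MSD grows by
less than a factor $2^{1/4}$ between $t$ and $2t$. In the limit of a flat
plateau, $\rho\le\sqrt2$ and $1+H\ge0.042\,(1+\alpha_2)$. For a diffusive MSD
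and constant NGP, $\rho=4$ and $1+H\ge0.285\,(1+\alpha_2)$. The jump model
escapes because its $\mu_4\simeq na^4$ is linear in time.

\section{Self-scattering function}

The value $\rho=2$ can also result from a cancellation in Eq.~(\ref{nu4}), and
is then compatible with strong heterogeneity. We now show that, with a bound on
the sixth moment, such a cancellation cannot occur at all wave numbers.

From the intermediate self-scattering function $\Phi(q,t)=\av{e^{iqx(t)}}$ we
subtract the first two terms of its expansion,
\begin{equation}
\tilde\Phi(q,t)=\Phi(q,t)-1+\tfrac12q^2\nu_2(t).
\end{equation}
The quantity $\tilde\Phi/q^4$ is the average of $x^4$ times a bounded function
of $qx$. It probes the part of the VHF that carries the fourth moment. We
define
\begin{equation}
\epsilon=\sup_{q>0}\frac{24\,|\tilde\Phi(q,2t)-2\tilde\Phi(q,t)|}{q^4\nu_4(t)},
\qquad K=\frac{\sqrt{\nu_2(t)\nu_6(t)}}{\nu_4(t)}\ge1 .
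\end{equation}
A small $\epsilon$ expresses that this tail of the VHF doubles its weight
between $t$ and $2t$ and keeps its shape. The limit $q\to0$ shows that
$|\rho-2|\le\epsilon$. The factor $K$ can stay bounded while $\alpha_2$
diverges, as it does at the maximum of the jump model.

{\it Every dynamics with the properties (a)--(c) satisfies
\begin{equation}
\frac{\epsilon^2}{196}\le h\le\frac{11K}{\sqrt{\ln(1/\epsilon)}},
\label{crit}
\end{equation}
where the upper bound refers to $\epsilon<1$. In any family of systems with
bounded $K$, therefore, $h\to0$ if and only if $\epsilon\to0$.}

For the proof we drop the index $t$ and put $\varphi=\iso{e^{iqx}}$. Equation
(\ref{mid}) gives $\Phi(q,2t)=\av{|\varphi|^2}$. With Eq.~(\ref{nu2}),
\begin{equation}
Z(q)\equiv\tilde\Phi(q,2t)-2\tilde\Phi(q,t)=\av{|1-\varphi|^2-q^2b^2}.
\label{Z}
\end{equation}
Taylor's formula and $\iso{|x|^3}\le\sqrt{pw}$ give
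\[
0\le1-\mathrm{Re}\,\varphi\le\tfrac12q^2p,\qquad
|\mathrm{Im}\,\varphi-qb|\le\tfrac16q^3\sqrt{pw},\qquad
|\mathrm{Im}\,\varphi+qb|\le2q\sqrt p .
\]
Hence $|Z|\le q^4\av{p^2/4+p\sqrt w/3}$, and so
$\epsilon\le6h_x+8\sqrt{h_x}\le14\sqrt h$. This is the lower bound.

For the upper bound we use only $|Z|\le\epsilon\nu_4q^4/24$, so we may suppose
$\epsilon>0$. We first show that atoms of high propensity have little drift.
Choose a length $c$ and let $B$ be the contribution of the states with $p>c^2$
to $\av{b^2}$. We have both $|1-\varphi|\le q|b|+q^2p/2$ and
$|1-\varphi|\le2$. Put $v=q\sqrt p$, and use the first estimate for $v\le1$
and the second for $v>1$. Since $|b|\le\sqrt p$,
\begin{equation}
\frac{|1-\varphi|^2}{q^2}\le b^2\,\mathbf 1_{v\le1}+p\,\omega(v),\qquad
\omega(v)=\begin{cases}v+v^2/4,&v\le1,\\ 4/v^2,&v>1.\end{cases}
\end{equation}
For $q\ge1/c$ the condition $v\le1$ implies $p\le c^2$. Equation (\ref{Z})
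then yields
\begin{equation}
B\le\frac{\epsilon\nu_4q^2}{24}+\av{p\,\omega(q\sqrt p)}.
\label{B}
\end{equation}
The last term need not be small at a given $q$. Each state, however,
contributes to it over a limited range of $\ln q$ only, because
$\int_0^\infty\omega(v)\,dv/v=25/8$. We therefore integrate Eq.~(\ref{B}) with
respect to $\ln q$ from $q=1/c$ to $q=e^\Lambda/c$:
\begin{equation}
\Lambda B\le\frac{\epsilon\nu_4e^{2\Lambda}}{48c^2}+\frac{25}8\nu_2 .
\end{equation}
With $L=\ln(1/\epsilon)$, $\Lambda=L/4$ and
$c^2=\sqrt\epsilon\,\nu_4/\nu_2$, the first term equals $\nu_2/48$. Thus
$B\le13\nu_2/L$.

We can now bound the unknown term of Eq.~(\ref{nu4}). Where $p\le c^2$ we have
$|bm|\le c\sqrt{pw}$. Elsewhere we use the Schwarz inequality and
$\av{m^2}\le\nu_6$. Together,
\begin{equation}
\av{|bm|}\le c\sqrt{\nu_2\nu_4}+\sqrt{B\nu_6}
\le\nu_4\left(\epsilon^{1/4}+K\sqrt{13/L}\right).
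\end{equation}
Equation (\ref{nu4}) with $s=t$ reads $6h_x=\rho-2+8\av{bm}/\nu_4$. Moreover,
$\rho-2\le\epsilon\le\epsilon^{1/4}=e^{-L/4}\le0.86/\sqrt L$. Hence
$6h_x\le36.6\,K/\sqrt L$, and Eq.~(\ref{aniso}) completes the proof.

Because of the logarithm, the upper bound is of no numerical use. It cannot,
however, be replaced by a power law. Take $S>1$ and a mixture of shuttles.
With probability $1/S$, let $\Gamma$ be the exponential law of mean 1.
Otherwise let it be the symmetric exponential law with Fourier transform
$z/(z+q^2)$, with $z$ uniform in $[1,S]$. All these laws have $M=6P^2$, so
that $h=1/6$. The moments are
\[
S\mu_2=2(1+\ln S),\qquad S\mu_4=24(2-S^{-1}),\qquad S\mu_6=360(3-S^{-2}).
\]
With $Q=q\,\mathbf e\cdot\mathbf n$, Eq.~(\ref{Z}) becomes
\begin{equation}
SZ=\left\langle-\frac{Q^4}{1+Q^2}+\int_1^S\frac{Q^4\,dz}{(z+Q^2)^2}\right\rangle
=-\left\langle\frac{Q^4}{S+Q^2}\right\rangle .
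\end{equation}
Thus $\epsilon=1/(2S-1)$, while $K^2\simeq(125/112)\ln S$ for large $S$. This
family attains the upper bound (\ref{crit}) up to a constant factor. It rules
out every bound of the form $h\le\mathrm{const}\,K^i\epsilon^j$ with $j>0$.

\section{Size and lifetime of the heterogeneity}

We next turn from bounds to values. For $0\le s<t$, let $W=p_t-p_s$ be the
propensity gained between $s$ and $t$. Taking $s$ on the plateau removes the
vibrations. The persistence of the propensity over a waiting time $u$ is
measured by
\begin{equation}
C(u)=\av{W(\eta(0))\,W(\eta(u))}.
\end{equation}
We compare it with two second differences of the moments,
\begin{align}
\delta^2&=\nu_2(t+s)-\tfrac12\left[\nu_2(2t)+\nu_2(2s)\right],\\
\Delta(u)&=\nu_4(2t+u)-2\nu_4(t+s+u)+\nu_4(2s+u).
\end{align}
The first is the height of $\nu_2$ above its chord. It vanishes if the MSD is a
straight line between $2s$ and $2t$, whatever the intercept.

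{\it Every dynamics with the properties (a)--(c) satisfies $\delta^2\ge0$ and
\begin{align}
|6C(0)-\Delta(0)|&\le8\delta\left[\sqrt{\nu_6(t)}+\sqrt{\nu_6(s)}\right],
\label{C0}\\
|6C(u)-\Delta(u)|&\le40\,\delta\sqrt{\nu_6^*},\label{Cu}
\end{align}
where $\nu_6^*$ is the largest value of $\nu_6$ at the times $s$, $t$, $u$,
$s+u$ and $t+u$.}

To see this, put $g=b_t-b_s$ and $f=m_t-m_s$, and write
$\|\cdot\|_n=\av{|\cdot|^n}^{1/n}$. Equation (\ref{nu2}) gives
$\delta=\|g\|_2$. Also $\|f\|_2\le\sqrt{\nu_6(t)}+\sqrt{\nu_6(s)}$. Let $W'$,
$g'$, $f'$ belong to a second interval $[s',t']$. Applying Eq.~(\ref{nu4})
four times, we get
\begin{equation}
\nu_4(t+t')-\nu_4(t+s')-\nu_4(s+t')+\nu_4(s+s')
=6\av{WW'}-4\av{gf'}-4\av{fg'}.
\label{bil}
\end{equation}
For equal intervals, the Schwarz inequality gives Eq.~(\ref{C0}).

Now take $s'=s+u$ and $t'=t+u$, so that the left-hand side is $\Delta(u)$. The
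Markov property at time $u$ gives
\begin{equation}
g'=\iso{g(\eta(u))},\qquad W'=\iso{W(\eta(u))}+2\,\iso{x(u)g(\eta(u))}.
\end{equation}
Hence $\|g'\|_2\le\delta$, and the last two terms of Eq.~(\ref{bil}) amount to
at most $16\delta\sqrt{\nu_6^*}$. By H\"older's inequality and
$\|p_t\|_3\le\nu_6(t)^{1/3}$,
\begin{equation}
|\av{WW'}-C(u)|\le2\|W\|_3\|x(u)\|_6\|g\|_2\le4\delta\sqrt{\nu_6^*}.
\end{equation}
Since $16+6\times4=40$, Eq.~(\ref{Cu}) follows. The first power of $\delta$
cannot be improved. For a shuttle and $s=0$ the error in Eq.~(\ref{C0}) equals
$\frac85|\iso\xi\;\iso{\xi^3}|$, while $\delta=|\iso\xi|/\sqrt3$.

The case $s=0$ is particularly simple. Let $\kappa=1-\mu_2(2t)/[2\mu_2(t)]$
measure the deviation from Fick's law. Dividing Eq.~(\ref{C0}) by
$6\nu_2(t)^2$ gives
\begin{equation}
\left|H_x+2+\alpha_2(t)-2(1-\kappa)^2[1+\alpha_2(2t)]\right|
\le4K\sqrt\kappa\,[1+\alpha_2(t)].
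\label{err}
\end{equation}
For $\kappa=0$ this is the identity
\begin{equation}
H_x(t)=2\alpha_2(2t)-\alpha_2(t).
\label{fick}
\end{equation}
For Fickian motion, the propensity $p_t$ is therefore the same for all atoms
exactly when the NGP halves between $t$ and $2t$. Any slower decay is
heterogeneity. A law $\alpha_2\propto t^{-\zeta}$ with $\zeta<1$ gives
$H_x=(2^{1-\zeta}-1)\alpha_2$. The relevant feature at long times is thus the
decay slower than $1/t$ noted in Ref.~\cite{CMS}. Real liquids approach Fick's
law only gradually \cite{FnG}, and Eq.~(\ref{err}) bounds the resulting error.

The factor $9/5$ between $1+H$ and $1+H_x$ in Eq.~(\ref{aniso}) cannot be
removed by any knowledge of the VHF. Atoms that diffuse with constant $D$
along fixed random axes have $H=0$. Atoms that diffuse isotropically with
fixed constants $Dz^2$, $z$ uniform in $[0,1]$, have $H=4/5$. Both systems
have $\Phi(q,t)=\int_0^1\exp(-Dz^2q^2t)\,dz$ for all $q$ and $t$.

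\section{What does the maximum show?}

Finally we consider the shape of the whole curve $\alpha_2(t)$. Take a family
of systems in continuous time, for instance one liquid at decreasing
temperatures. Suppose that there are scales $\tau$, $\ell$ and $V$, depending
on the system, such that for every $y>0$
\begin{equation}
\frac{\mu_2(y\tau)}{\ell^2}\to1+y,\qquad
\frac{\nu_4(y\tau)}V\to k(y),\qquad
\frac{\ell^2\nu_6(y\tau)}{V^2}\ \text{stays bounded}.
\label{limit}
\end{equation}
We assume that $k$ is finite and not identically zero, and that $k(y)\to0$ for
$y\to0$. In words, the MSD is a plateau plus diffusion, $K$ is bounded, and
vibrations contribute negligibly to the fourth moment. The jump model with
$\ell/a\to0$ is one example. Another is a small fraction of diffusing atoms
which exchange their mobility with vibrating ones on the time scale $\tau$.
From $\nu_4\ge\nu_2^2$ and $k(0^+)=0$ we get $\ell^4/V\to0$. The NGP therefore
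diverges, with the limiting shape
\begin{equation}
\frac{\ell^4}{3V}\,\alpha_2(y\tau)\to F(y)=\frac{k(y)}{(1+y)^2}.
\end{equation}

{\it Under (a)--(c) and Eq.~(\ref{limit}) the following statements hold.

(i) There is a non-negative measure $\Omega$ on $[0,\infty)$ with
$k''(y)=\int e^{-\gamma y}\,\Omega(d\gamma)$. It is the spectrum of decay
rates of the propensity: for $s=y_1\tau>0$ and $t=y_2\tau$,
\begin{equation}
\frac{6C(y\tau)}V\to\int e^{-\gamma y}
\left(\int_{y_1}^{y_2}e^{-\gamma v}dv\right)^2\Omega(d\gamma).
\label{spec}
\end{equation}

(ii) Either $F$ increases throughout, or it increases up to a single maximum at
$y^*\ge1$ and decreases afterwards. If $\Omega$ has no weight at $\gamma=0$,
the second case holds and $F$ decays to zero.

(iii) We have $h(y\tau)\to0$ for all $y$ if and only if the maximum lies at
$y^*=1$. Whenever there is a maximum,}
\begin{equation}
\liminf h(y^*\tau/2)\ge\frac{y^*-1}{3(y^*+3)}.
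\label{peak}
\end{equation}

We begin with (i). Minkowski's inequality gives
$|k(y+y')^{1/4}-k(y)^{1/4}|\le k(y')^{1/4}$. So $k$ is continuous and grows at
most as $y^4$. For $d>0$ put $k_d(y)=k(y+2d)-2k(y+d)+k(y)$, and let $W_i$
belong to the interval $[y_i\tau,(y_i+d)\tau]$, with $y_i>0$. By
Eq.~(\ref{limit}), $\delta/\ell\to0$ for each such interval and
$\ell\sqrt{\nu_6}/V$ is bounded. The last two terms of Eq.~(\ref{bil}) are
therefore negligible against $V$, and
\begin{equation}
k_d(y_i+y_j)=\lim6\av{W_iW_j}/V .
\end{equation}
Every finite matrix of this form is positive semi-definite. By the
Bernstein--Widder theorem, a continuous function on $(0,\infty)$ with this
property is the two-sided Laplace transform of a non-negative measure
\cite{Widder}. Polynomial growth excludes growing exponentials. Hence $k_d$ is
completely monotone, i.e.\ $(-1)^nk_d^{(n)}\ge0$ for all $n\ge0$.

For $d\to0$, $k_d/d^2$ tends to $k''$ in the sense of distributions, which
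preserves these signs. Thus $k''$ is smooth and completely monotone. By
Bernstein's theorem it is the Laplace transform of a non-negative measure on
$[0,\infty)$ \cite{Widder}. Equation (\ref{spec}) now follows from
Eq.~(\ref{Cu}), on writing the second difference of $k$ as a double integral
of $k''$.

For (ii), the derivative $F'$ has the sign of
\begin{equation}
J=(1+y)k'-2k,\qquad\text{and}\qquad J''=(1+y)k'''\le0 .
\end{equation}
The function $k$ is convex and vanishes at the origin, so $k\le yk'$. It is
positive for $y>0$, since otherwise it would vanish near the origin and then,
by Minkowski's inequality, everywhere. Hence $J\ge(1-y)k'>0$ for $y<1$. Being
concave, $J$ has at most one zero $y^*\ge1$, and is negative beyond it.
Finally $F(\infty)=k''(\infty)/2=\Omega(\{0\})/2$. If this vanishes, $J$ must
change sign.

For (iii), we apply Eq.~(\ref{C0}) with $t=y\tau$ and $s=y_1\tau$, take the
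limit (\ref{limit}), and then let $y_1\to0$. Since $\av{p_s^2}\le\nu_4(s)$ and
$k(0^+)=0$, this gives
\begin{equation}
h_x(y\tau)\to\frac{k(2y)-2k(y)}{6k(y)}.
\label{hlim}
\end{equation}
If $\Omega=0$, then $k$ is linear, this limit vanishes, and $y^*=1$. Otherwise
$k$ is strictly convex, the limit is positive, and $J(1)>0$. With
Eq.~(\ref{aniso}) this proves the equivalence.

The function $\min(v,y-v)-v/2$ has zero integral over $0<v<y$ and changes sign
once, from positive to negative. As $k''$ does not increase,
\begin{equation}
k(y)-2k(y/2)=\int_0^y\min(v,y-v)k''(v)\,dv
\ge\frac12\int_0^yvk''(v)\,dv=\frac{yk'(y)-k(y)}2 .
\end{equation}
At the maximum $k'=2k/(1+y^*)$, and so
$k(y^*)/k(y^*/2)\ge4(y^*+1)/(y^*+3)$. Equation (\ref{hlim}) and $h\ge h_x$
now give Eq.~(\ref{peak}).

In this limit the sequence of rise, single maximum and decay reported in
Ref.~\cite{CS} is thus common to all systems without permanently frozen
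mobility, homogeneous ones included. The two kinds of relaxation differ in the
position of the maximum. The heterogeneity is negligible against the NGP if
the maximum occurs when the MSD is twice its plateau value. If it occurs
later, the heterogeneity is of the order of the NGP. It cannot occur earlier.

\section{Conclusion}

We have determined what the VHF reveals about the heterogeneity of a system in
detailed balance. The NGP bounds the heterogeneity from above. Together with
the growth of the fourth moment it also bounds it from below, and both bounds
are optimal. A diverging NGP signals a diverging heterogeneity, in proportion,
unless the tail of the VHF merely doubles when the time is doubled. For
bounded $K$ this criterion is necessary and sufficient. Where the MSD is
straight, the curvature of the fourth moment is the time correlation function
of the propensity.

The results concern single atoms and say nothing about the size of mobile
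regions. Optimality refers to the whole class (a)--(c), and narrower classes
may allow better constants. Aging samples are not covered, nor is the
deterministic thermostat of Ref.~\cite{CS}, and we have not re-analyzed the
selenium data. For Newtonian dynamics started in the canonical ensemble,
Eqs.~(\ref{main}), (\ref{crit}) and (\ref{err}) hold exactly if the data at
$2t$ come from runs whose velocities are redrawn once, at time $t$. The
quantities $H(t)$ and $\alpha_2(t)$ are then the purely Newtonian ones, so the
relations can be applied directly in a simulation of selenium.

\begin{thebibliography}{99}

\bibitem{Rahman} A. Rahman, Phys. Rev. {\bf 136}, A405 (1964).

\bibitem{Kob} W. Kob, C. Donati, S. J. Plimpton, P. H. Poole, and
S. C. Glotzer, Phys. Rev. Lett. {\bf 79}, 2827 (1997).

\bibitem{CS} D. Caprion and H. R. Schober, Phys. Rev. B {\bf 62}, 3709 (2000);
arXiv:cond-mat/0005115.

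\bibitem{CMS} D. Caprion, J. Matsui, and H. R. Schober, Phys. Rev. Lett.
{\bf 85}, 4293 (2000); arXiv:cond-mat/0005086.

\bibitem{jumps} P. Chaudhuri, L. Berthier, and W. Kob, Phys. Rev. Lett.
{\bf 99}, 060604 (2007); B. Vorselaars, A. V. Lyulin, K. Karatasos, and
M. A. J. Michels, Phys. Rev. E {\bf 75}, 011504 (2007).

\bibitem{dispute} A. Arbe, J. Colmenero, M. Monkenbusch, and D. Richter,
Phys. Rev. Lett. {\bf 81}, 590 (1998); A. Heuer and H. W. Spiess,
Phys. Rev. Lett. {\bf 82}, 1335 (1999).

\bibitem{multi} A. Heuer and K. Okun, J. Chem. Phys. {\bf 106}, 6176 (1997);
B. Doliwa and A. Heuer, Phys. Rev. Lett. {\bf 80}, 4915 (1998);
K. Kim and S. Saito, arXiv:1004.2380.

\bibitem{WHF} A. Widmer-Cooper, P. Harrowell, and H. Fynewever,
Phys. Rev. Lett. {\bf 93}, 135701 (2004).

\bibitem{BJ} L. Berthier and R. L. Jack, Phys. Rev. E {\bf 76}, 041509 (2007);
arXiv:0706.1044.

\bibitem{DD} M. M. Hurley and P. Harrowell, J. Chem. Phys. {\bf 105}, 10521
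(1996); M. V. Chubynsky and G. W. Slater, Phys. Rev. Lett. {\bf 113}, 098302
(2014); T. Uneyama, T. Miyaguchi, and T. Akimoto, Phys. Rev. E {\bf 92},
032140 (2015).

\bibitem{Bagchi} B. Bagchi, arXiv:2607.00767.

\bibitem{Song} S. Song, S. J. Park, M. Kim, J. S. Kim, B. J. Sung, S. Lee,
J.-H. Kim, and J. Sung, Proc. Natl. Acad. Sci. USA {\bf 116}, 12733 (2019).

\bibitem{BBM} A. Barrat, R. Burioni, and M. M\'ezard, J. Phys. A {\bf 29},
1311 (1996).

\bibitem{Buzano} M. L. Buzano, Rend. Sem. Mat. Univ. Politec. Torino {\bf 31},
405 (1974).

\bibitem{FnG} F. Rusciano, R. Pastore, and F. Greco, Phys. Rev. Lett.
{\bf 128}, 168001 (2022); L. Berthier, E. Flenner, and G. Szamel,
arXiv:2210.07119.

\bibitem{Widder} D. V. Widder, {\it The Laplace Transform} (Princeton
University Press, Princeton, 1941), Chap.~IV, Sec.~12, and Chap.~VI, Sec.~21.

\end{thebibliography}

\end{document}
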